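\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\nulls}{\mathcal{H}_0}
\newcommand{\sigs}{\mathcal{H}_1}
\newcommand{\disc}{\mathcal{I}}
\newcommand{\event}{\mathcal{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FNP}{\mathrm{FNP}}
\newcommand{\km}{k_-^\ast}
\newcommand{\kp}{k_+^\ast}
\newcommand{\FDPm}{\FDP_-^\ast}
\newcommand{\FNPm}{\FNP_-^\ast}
\newcommand{\FDPp}{\FDP_+^\ast}
\newcommand{\FNPp}{\FNP_+^\ast}

\title{\bf Proxy lower bounds in multiple testing:\\ A proof from one pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rabinovich, Jordan and Wainwright bounded the false discovery rate (FDR) and
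false non-discovery rate (FNR) of every top-$K$ procedure from below by
deterministic proxies, allowing arbitrary dependence among the test
statistics. We give a short proof of their meta-theorem. If $\ell$ nulls all
lie above $j$ signals, then a top-$K$ procedure either rejects those nulls or
misses those signals. Writing this as a pointwise inequality and taking one
expectation yields all four bounds of the theorem, with no need to locate the
random number of discoveries. The proof also gives a smaller constant, which
we show is within a factor of three of the best possible.
\end{abstract}

\section{Introduction}

Since the work of Benjamini and Hochberg~\cite{BH95}, the false discovery rate
(FDR) has been a standard measure of type I error in multiple testing. Its
type II counterpart is the false non-discovery rate (FNR), the expected
fraction of signals that go undetected. It is natural to ask how small the two
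can be at once.

Rabinovich, Jordan and Wainwright~\cite{RJW20} gave a general answer for
procedures that reject the $K$ largest statistics, where $K$ may depend on the
data. Their main theorem consists of four inequalities between the error rates
and certain deterministic proxies, and they prove it by derandomization. They
confine $K$ to a deterministic band with constant probability (their
Lemma~4), and characterize the number of nulls among the top $k$ statistics
for each fixed $k$ (their Lemma~5). Then, for each of the four inequalities,
they condition on a good event and compare the errors made at $K$ with those
made at one end of the band.

In this paper, we prove the same theorem without the band, the fixed-$k$
procedures or the conditioning. With $m$ denoting the number of signals, our
only tool is the bound
\begin{align*}
\P\big[\text{$\ell$th largest null} > \text{$j$th smallest signal}\big]
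\;\le\; \frac{m+\ell}{\ell}\,\FDR + \frac{m}{j}\,\FNR ,
\end{align*}
which takes a few lines to prove. At the pairs $(\ell,j)$ that define the
proxies, the left side is at least $1-\epsilon$ and one term on the right is
at most $\epsilon$. The other term is therefore at least $1-2\epsilon$. This
gives two of the four inequalities, and the other two follow from these by
arithmetic.

\paragraph{Related work.}
The model, the proxies and the theorem are due to Rabinovich et
al.~\cite{RJW20}, as is the idea of measuring difficulty by comparing a null
order statistic with a signal order statistic. Their proof is the only earlier
one that we know of. It builds on a comparison between random and fixed
thresholds by Rabinovich, Ramdas, Jordan and Wainwright~\cite{RRJW20}.

The principle behind our bound is also familiar: a threshold is either too low
to exclude the nulls or too high to include the signals. For independent
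location models, it underlies the lower bounds of Arias-Castro and
Chen~\cite{AC17} and of Castillo and Roquain~\cite{CR20}. With $\ell=j=1$, the
event above is the obstruction to exact support recovery studied under
dependence by Gao and Stoev~\cite{GS20}. Our contribution is to express the
principle as a single inequality, linear in the two error rates, and to show
that it implies the whole theorem. Lower bounds for arbitrary procedures,
rather than top-$K$ ones, are a separate question; see Abraham, Castillo and
Roquain~\cite{ACR24} for independent sequence models.

\section{Background and problem formulation}

We first recall the setting of the paper~\cite{RJW20}.

\subsection{Error rates}

We observe real-valued statistics $X_1,\dots,X_n$. The indices are partitioned
into a set $\nulls$ of nulls and a set $\sigs$ of signals, with
$m=|\sigs|\ge1$. A procedure returns a set $\disc$ of rejected indices, also
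called discoveries. Its false discovery and false non-discovery proportions
are
\begin{align*}
\FDP := \frac{|\disc\cap\nulls|}{\max\{|\disc|,1\}}
\quad\text{and}\quad
\FNP := \frac{|\sigs\setminus\disc|}{m},
\end{align*}
and $\FDR$ and $\FNR$ denote their expectations. The procedure is
\emph{$(\alpha,\beta)$-controlled} if $\FDR\le\alpha$ and $\FNR\le\beta$.

\subsection{Models}

A model consists of a random vector $W\in\mathbb{R}^n$, with any joint law
whose marginals are atom-free, and a non-decreasing function $f$ with
$f(w)\ge w$ on the supports of the marginals. The statistics are $X_i=W_i$ for
$i\in\nulls$ and $X_i=f(W_i)$ for $i\in\sigs$.

We count order statistics from the top.\footnote{The paper~\cite{RJW20}
displays them in increasing order when introducing the notation, but counts
from the top when explaining the proxies and proving the theorem; see its
Sections 3.1.2 and 4.2.} Thus $X_{(r)}$ is the $r$th largest statistic, and
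$X_{T,(r)}$ is the $r$th largest among those indexed by a set $T$. Since $f$
is non-decreasing, we have
\begin{align}
\label{EqOrder}
X_{\nulls,(r)}=W_{\nulls,(r)}
\quad\text{and}\quad
X_{\sigs,(r)}=f\big(W_{\sigs,(r)}\big).
\end{align}
No other feature of the model enters the lower bounds.

\subsection{Top-$K$ procedures}

A \emph{top-$K$ procedure} chooses an integer $K\in\{0,\dots,n\}$, using the
data and possibly extra randomness, and returns
$\disc=\{i: X_i\ge X_{(K)}\}$, with $\disc=\emptyset$ when $K=0$. We use only
the property that
\begin{align}
\label{EqUpward}
i\in\disc \ \text{ and } \ X_{i'}>X_i
\quad\Longrightarrow\quad i'\in\disc .
\end{align}

\section{Main results}

We define the proxies in Section~\ref{SecProxies}, state the lower bound in
Section~\ref{SecBound}, and consider its sharpness in Section~\ref{SecSharp}.

\subsection{The deterministic proxies}
\label{SecProxies}

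Fix $\alpha,\beta\ge0$ and $\epsilon\in(\max\{\alpha,\beta\},1)$. The two
proxies for the number of discoveries are
\begin{align}
\label{EqK}
\km := \Big\lceil \Big(1-\frac{\beta}{\epsilon}\Big)m \Big\rceil
\quad\text{and}\quad
\kp := \Big\lfloor \Big(1-\frac{\alpha}{\epsilon}\Big)^{-1}m \Big\rfloor ,
\end{align}
so that $\km\le m\le\kp$. For each sign, the false discovery proxy
$\ell^\ast_\pm$ is the largest integer $\ell$ such that
\begin{align}
\label{EqL}
\P\Big[W_{\nulls,(\ell)} > f\big(W_{\sigs,(k^\ast_\pm-\ell+1)}\big)\Big]
\ge 1-\epsilon .
\end{align}
Here $\ell$ ranges over the integers for which both order statistics exist,
that is, $1\le\ell\le n-m$ and $1\le k^\ast_\pm-\ell+1\le m$. If none of them
satisfies~\eqref{EqL}, we use the \emph{default value} $\ell^\ast_-=0$ or
$\ell^\ast_+=\kp-m$, respectively. The proxies for the error rates are
\begin{align}
\label{EqProxies}
\FDP^\ast_\pm := \frac{\ell^\ast_\pm}{m}
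\quad\text{and}\quad
\FNP^\ast_\pm := \frac{m-k^\ast_\pm+\ell^\ast_\pm}{m}.
\end{align}

These are the definitions of the paper~\cite{RJW20}, with two conventions made
explicit. That paper treats the quantities inside the brackets in~\eqref{EqK}
as integers, in which case the rounding has no effect. It also leaves the
default values unstated; our choice of $\kp-m$ is the left endpoint of its
range for $\ell^\ast_+$.

\subsection{The general lower bound}
\label{SecBound}

The following result is Theorem~1 of Rabinovich et al.~\cite{RJW20}, with
explicit constants.

\begin{thm}
\label{ThmMain}
Let $2\max\{\alpha,\beta\}<\epsilon<\frac13$, and set $c_0=3/\epsilon$. In any
model that admits an $(\alpha,\beta)$-controlled top-$K$ procedure, we have
\begin{subequations}
\begin{align}
\label{EqMinus}
\alpha &\ge c_0^{-1}\,\FDPm
&&\text{and}& \max\{\alpha,\beta\} &\ge c_0^{-1}\,\FNPm, \\
\label{EqPlus}
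\beta &\ge c_0^{-1}\,\FNPp
&&\text{and}& \max\{\alpha,\beta\} &\ge c_0^{-1}\,\FDPp .
\end{align}
\end{subequations}
The two bounds on the left hold in the stronger form
\begin{align}
\label{EqStrong}
\alpha \ge (1-2\epsilon-\alpha)\,\FDPm
\quad\text{and}\quad
\beta \ge (1-2\epsilon)\,\FNPp .
\end{align}
\end{thm}

\noindent For comparison, the original proof yields
$c_0=\frac{4}{1-3\epsilon}+\frac{4}{\epsilon}$, which is larger and diverges
as $\epsilon\uparrow\frac13$.

\subsection{Sharpness}
\label{SecSharp}

For integers $1\le\ell\le n-m$ and $1\le j\le m$, define the event
\begin{align*}
\event(\ell,j) := \big\{X_{\nulls,(\ell)} > X_{\sigs,(m-j+1)}\big\},
\end{align*}
on which each of the $\ell$ largest nulls exceeds each of the $j$ smallest
signals. The next result shows that the bound displayed in the introduction
can hold with equality, and that $c_0$ has the right order. It plays no part
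in the proof of Theorem~\ref{ThmMain}.

\begin{prop}
\label{PropSharp}
\leavevmode
\begin{enumerate}
\item[(a)] For any such $(\ell,j)$ and any $p,q\ge0$ with $p+q\le1$, there are
a model and a top-$K$ procedure with
\begin{align*}
\P[\event(\ell,j)]=p+q,\qquad
\FDR=\frac{\ell}{m+\ell}\,p,\qquad
\FNR=\frac{j}{m}\,q .
\end{align*}
\item[(b)] For each $\epsilon\in(0,\frac13)$, Theorem~\ref{ThmMain} fails if
$c_0$ is replaced by a positive constant smaller than $1/\epsilon$.
\end{enumerate}
\end{prop}

\section{Proofs}

We begin with the one lemma that is needed.

\subsection{Technical tool}

\begin{lem}
\label{LemKey}
If there is an $(\alpha,\beta)$-controlled top-$K$ procedure, then for all
integers $1\le\ell\le n-m$ and $1\le j\le m$,
\begin{align*}
\P[\event(\ell,j)] \le \frac{m+\ell}{\ell}\,\alpha+\frac{m}{j}\,\beta .
\end{align*}
\end{lem}

\begin{proof}
Suppose that $\event(\ell,j)$ occurs. If the procedure rejects none of the $j$
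smallest signals, then $\FNP\ge j/m$. If it rejects one of them, then
by~\eqref{EqUpward} it rejects at least $\ell$ nulls. As it rejects at most
$m$ signals, we then have $\FDP\ge\ell/(m+\ell)$. Hence, at every outcome,
\begin{align*}
\mathbf{1}_{\event(\ell,j)} \le \frac{m+\ell}{\ell}\,\FDP+\frac{m}{j}\,\FNP .
\end{align*}
Taking expectations gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}

Fix a sign, and write $\ell=\ell^\ast_\pm$ and $j=m-k^\ast_\pm+\ell$, so that
$\FDP^\ast_\pm=\ell/m$ and $\FNP^\ast_\pm=j/m$. We first prove the
corresponding bound in~\eqref{EqStrong}. If $\ell$ takes its default value,
then the right side of that bound is zero. Otherwise $\ell,j\ge1$ and
condition~\eqref{EqL} holds. By~\eqref{EqOrder}, the event in that condition
is $\event(\ell,j)$, so Lemma~\ref{LemKey} gives
\begin{align}
\label{EqMaster}
1-\epsilon \le \frac{m+\ell}{\ell}\,\alpha+\frac{m}{j}\,\beta .
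\end{align}

\paragraph{The $-$ proxies.}
We have $m-j\le\km-1<(1-\beta/\epsilon)m$, which says that the second term
in~\eqref{EqMaster} is less than $\epsilon$. The first term is therefore at
least $1-2\epsilon$, and this rearranges to
$\alpha\ge(1-2\epsilon-\alpha)\,\ell/m$.

\paragraph{The $+$ proxies.}
We have $m+\ell\ge\kp+1>(1-\alpha/\epsilon)^{-1}m$, which says that the first
term in~\eqref{EqMaster} is less than $\epsilon$. The second term is therefore
at least $1-2\epsilon$, that is, $\beta\ge(1-2\epsilon)\,j/m$.

\paragraph{The four bounds.}
This proves~\eqref{EqStrong}. Since $\alpha<\epsilon/2<1/6$, it follows that
$\FDPm\le6\alpha$ and $\FNPp\le3\beta$. The definitions~\eqref{EqK}
and~\eqref{EqProxies} then give
\begin{align*}
\FNPm &= \FDPm+\frac{m-\km}{m} \le 6\alpha+\frac{\beta}{\epsilon}, \\
\FDPp &= \FNPp+\frac{\kp-m}{m} \le 3\beta+\frac{\alpha}{\epsilon-\alpha}
\le 3\beta+\frac{2\alpha}{\epsilon}.
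\end{align*}
As $3<1/\epsilon$, these four estimates imply~\eqref{EqMinus}
and~\eqref{EqPlus} with $c_0=3/\epsilon$. \qed

\subsection{Proof of Proposition~\ref{PropSharp}}

For part (a), fix a set $A$ of $\ell$ nulls and a set $B$ of $j$ signals. Take
$f(w)=w$ and $W_i=a_i+U_i$, where the $U_i$ are iid uniform on $(0,1)$. Put
$a_i=-3$ on $\nulls\setminus A$ and $a_i=3$ on $\sigs\setminus B$. On $A$ and
$B$, choose the $a_i$ by drawing a row of the table below, independently of
the $U_i$. The procedure rejects the positive statistics, and the last three
columns record the outcome.
\begin{center}
\begin{tabular}{c|cc|ccc}
probability & $a_i$ on $A$ & $a_i$ on $B$ & $\event(\ell,j)$ & $\FDP$ & $\FNP$\\
\hline
$p$     & $2$  & $1$  & holds & $\ell/(m+\ell)$ & $0$\\
$q$     & $-1$ & $-2$ & holds & $0$ & $j/m$\\
$1-p-q$ & $-1$ & $1$  & fails & $0$ & $0$
\end{tabular}
\end{center}
Averaging over the rows proves the claim.

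For part (b), use this model with $p=q=0$ and $m\ge3$. The procedure makes no
errors, so it is $(\alpha,\beta)$-controlled for
$\alpha=\beta=\epsilon/m<\epsilon/2$. For these values $\km=m-1$, and so
$\FNPm\ge1/m=\max\{\alpha,\beta\}/\epsilon$. The second bound
in~\eqref{EqMinus} thus requires $c_0\ge1/\epsilon$. \qed

\section{Discussion}

We have obtained the theorem of Rabinovich et al.~\cite{RJW20} by evaluating
one linear inequality at two points. The argument also gives a second reading
of their discovery proxies: $\km$ is chosen so that the FNR term in
Lemma~\ref{LemKey} stays below $\epsilon$, and $\kp$ does the same for the FDR
term.

The lemma itself holds for every joint law of the statistics and every rule
with property~\eqref{EqUpward}. It therefore covers ties, signals of unequal
strengths, and oracle rules that choose $K$ knowing which hypotheses are null.
In a given model it can be applied at any pair $(\ell,j)$ for which
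$\P[\event(\ell,j)]$ can be bounded from below, without first computing the
proxies.

\end{document}
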